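# Centres of Monge–Ampère exhaustions: automatic regularity, propagation, and where propagation stops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrizio and Spiro proved that the centres of Monge–Ampère exhaustions smooth up to the boundary of a strongly pseudoconvex domain form an open set. We remove their smoothness hypotheses at the boundary and at the centre. We lower the required regularity from $C^5$ to $C^3$, and replace their loss of two derivatives by an arbitrarily small loss. We characterize the centres and show that at the frontier of the set of centres the Green function is not $C^2$ up to the boundary. Propagation to the whole domain forces the Kobayashi metric to be convex. Explicit examples show that the set of centres can be arbitrarily small.

## 1. Results

Throughout, $D\Subset\mathbb C^n$, $n\ge2$, is a strongly pseudoconvex domain with $C^r$ boundary, where $r\in[3,\infty]\cup\{\omega\}$. Non-integer exponents denote Hölder classes. For finite $r$, the notation $C^{r-}$ means locally $C^s$ for every $s<r$. For $r=\infty,\omega$ it means $C^r$.

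Let $\Delta$ be the unit disc. We use:

- the pluricomplex Green function $g_y=g(\cdot,y)$ with pole $y$;
- the Lempert function $\ell_y(z)=\ell(z,y)=\inf\{|\zeta|: f\in\mathcal O(\Delta,D),\ f(0)=y,\ f(\zeta)=z\}$;
- the Kobayashi metric $\kappa$ and its indicatrix $I_y=\{\kappa(y,\cdot)<1\}$.

A *Monge–Ampère exhaustion* centred at $x$ is an exhaustion $\tau:D\to[0,1)$, strictly plurisubharmonic (psh) off $x$, such that $\log\tau$ is psh, $(dd^c\log\tau)^n=0$ off $x$, and $\log\tau=2\log|z-x|+O(1)$. By uniqueness [De], $\tau=e^{2g_x}$.

### Previous results

Lempert [L1, L2] proved that every point of a smooth strongly linearly convex domain is the centre of a smooth exhaustion. Pang [P1] proved this for points near the origin of a smooth strongly pseudoconvex complete circular domain.

The strongest general result I know is that of Patrizio and Spiro [PS1, Theorems 1.1 and 2.8]; see also [PS2]. Suppose there is an exhaustion of class $C^k$, $k\ge5$, on the blow-up of $\overline D$ at its centre. Then all nearby points are centres of exhaustions of class $C^{k-3,\alpha}$, and likewise in the $C^\infty$ and $C^\omega$ categories. They expect $k\ge3$ to suffice. They leave open the construction of examples in which propagation stops, and the search for invariant conditions under which it does not.

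On any smooth strongly pseudoconvex domain, $g_y$ is $C^{1,1}$ on $\overline D\setminus\{y\}$ [Gu, Bł]. Bedford and Demailly [BD] gave particular domains where $g_y$ is not $C^2$ up to the boundary, or where $g$ is not symmetric.

### New results

Call $x$ a **centre** if the following three conditions hold:

- $g_x-\log|\cdot-x|$ is $C^{r-}$ on the blow-up of $\overline D$ at $x$;
- $e^{2g_x}$ is strictly psh on $\overline D\setminus\{x\}$;
- $g_x=\log\ell_x$.

Let $\mathcal U$ be the set of centres. For $r=\infty$, part (a) below shows that these are exactly the centres of [PS1]. Their set $\mathcal U^{(\max)}$ is a component of $\mathcal U$.

**Theorem 1.**

**(a)** If $D$ has a Monge–Ampère exhaustion centred at $x$ that is $C^3$ on the open set $D\setminus\{x\}$, then $x\in\mathcal U$.

**(b)** The set $\mathcal U$ is open. The function $g(z,y)-\log|z-y|$ is jointly $C^{r-}$ on the blow-up of $\overline D\times\mathcal U$ along the diagonal. The metric $\kappa$ is $C^{r-}$ on $\mathcal U\times(\mathbb C^n\setminus\{0\})$.

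**(c)** Suppose $g_x=\log\ell_x$. Then each of the following is equivalent to $x\in\mathcal U$:

- (i) some ball $\{\ell_x<t\}$, $0<t<1$, has strongly pseudoconvex $C^2$ boundary;
- (ii) $I_x$ has strongly pseudoconvex $C^2$ boundary;
- (iii) $g_x$ is $C^2$ on a neighbourhood of $\partial D$ in $\overline D$.

**(d)** At every point of $D\cap\partial\mathcal U$, all of (i)–(iii) fail. Thus, if $\mathcal U\ne\emptyset$, then $\mathcal U=D$ if and only if (ii) holds everywhere, if and only if (iii) holds everywhere.

So $C^k$ data, $k\ge3$, give exhaustions of class $C^{k-1,\alpha}$ for every $\alpha<1$. No exponent above $r$ is possible in general, because $g_y$ is a defining function. For smooth $D$, the regularity of $g_y$ drops at the frontier of $\mathcal U$ from $C^\infty$ to $C^{1,1}$ and no better.

**Theorem 2.**

**(a)** If $x\in\mathcal U$ and $g(x,y)=g(y,x)$ for all $y$ near $\partial D$, then $I_x$ is convex. If $\mathcal U=D$, then every indicatrix is convex and $\tanh^{-1}\ell$ is the Kobayashi distance.

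**(b)** Let $D$ be complete circular, with defining function $\rho$. Let $v\in\partial D$ and $0<a<1$. If $g(0,av)=\log a$, and in particular if $av\in\mathcal U$, then
$$a\,\Big|\sum\rho_{jk}(v)\xi_j\xi_k\Big|\le\sum\rho_{j\bar k}(v)\xi_j\bar\xi_k\qquad\text{for all }\xi\in T^{\mathbb C}_v\partial D.$$

**(c)** If $D$ is complete circular and not convex, then $\emptyset\ne\mathcal U\ne D$. Moreover, $g$ is not symmetric, and some $g_y$ is not $C^2$ up to the boundary.

Pang [P2] derived convexity of the indicatrix from the assumption that $\tanh^{-1}\ell$ is locally the Kobayashi distance. In Theorem 2(a) both properties are conclusions.

**Theorem 3.** Let $0<\delta<1$. For all large $N$, the domain
$$D_N=\{|z|^2+N^2|z_1\cdots z_n|^2<1\}$$
satisfies $0\in\mathcal U\subset\delta D_N$.

I treat domains in $\mathbb C^n$, the setting of [PS1, Theorem 1.1], and not the abstract manifolds also considered there. I do not claim the endpoint class $C^r$ for finite $r$.

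Stationary discs, their Hölder estimate, and the recovery of $g$ from them are due to Lempert. Their second variation on non-convex domains was studied by Pang. The main additional tool here is a variation through *cuspidal* discs, which gives the exact condition for propagation.

## 2. Preliminaries

Write $\mathbb T=\partial\Delta$, $\Delta^*=\Delta\setminus\{0\}$, $a\cdot b=\sum a_jb_j$, and $b_a(\zeta)=(\zeta-a)/(1-\bar a\zeta)$. Integrals are means over $\mathbb T$. Let $A^\epsilon$ be the space of holomorphic maps that are $C^\epsilon$ on $\overline\Delta$.

Fix a $C^r$ defining function $\rho$ that is strictly psh near $\overline D$. If $r=\omega$, we require analyticity only near $\partial D$. Put
$$\partial\rho=(\rho_1,\dots,\rho_n),\qquad S(a,b)=\sum\rho_{jk}a_jb_k,\qquad L(a,b)=\sum\rho_{j\bar k}a_j\bar b_k .$$

Besides elementary Hardy space theory, we use the following standard facts.

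**(F1)** [De, JP] The function $g$ is continuous on $\overline D\times D$ off the diagonal and vanishes on $\partial D\times D$. Also $g_y=\log|z-y|+O(1)$ and $g\le\log\ell$. The function $\ell$ is continuous and symmetric, and its defining infimum is attained.

**(F2)** For fixed $x$, Hopf's lemma gives $g_x\le c\rho$ with $c>0$. Also $\kappa(z,\xi)\ge c|\xi|\,|\rho(z)|^{-1/2}$ [JP].

**(F3)** [W, C] The manifold $\Sigma=\{(z,t\,\partial\rho(z)):z\in\partial D,\ t>0\}$ is maximally totally real in $\mathbb C^{2n}$. A holomorphic map on an annulus that is continuous up to its boundary circle $\mathbb T$, and sends $\mathbb T$ into a totally real $C^2$ manifold, is $C^{2-}$ up to $\mathbb T$.

**(F4)** [V, Gl] Let $R(\zeta)\subset\mathbb C^m$ be a $C^1$ loop of maximally totally real subspaces. Let $\mu$ be the winding number of the squared determinant of a real basis. For $0<\epsilon<1$, the natural map $A^\epsilon(\mathbb C^m)\to C^\epsilon(\mathbb T,\mathbb C^m/R)$ is Fredholm of real index $m+\mu$.

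We also use a comparison principle.

**(C)** If $w\le c<0$ is psh on $\{g_x<c\}$ and $w\le\log|z-x|+O(1)$, then $w\le g_x$.

Indeed, $\max(w,g_x)$, extended by $g_x$, competes in the supremum defining $g_x$.

Call $f\in\mathcal O(\Delta,D)$ **calibrated at $x$** if $g_x(f(\zeta))=\log|\zeta|$. Then $f(0)=x$ and $f'(0)\ne0$. Let $\mathcal C_x$ be the set of these discs. By (F1) and the maximum principle, $g_x=\log\ell_x$ if and only if the discs in $\mathcal C_x$ cover $D$.

**Lemma 4.** Let $f\in\mathcal C_x$. If $F\in\mathcal O(\Delta,D)$ satisfies $F(\zeta)=x+\lambda\zeta^kf'(0)+O(\zeta^{k+1})$ with $k\ge1$, then $|\lambda|\le1$. In particular, $\kappa(x,f'(0))=1$.

*Proof.* Take $x=0$ and $\lambda\neq0$. We can write $f(\lambda\zeta^k)=A_\zeta F(\zeta)$ with linear maps $A_\zeta\to I$ as $\zeta\to0$. Given $\epsilon>0$, (C) yields $g_0(Az)\le g_0(z)+\epsilon$ on $\{g_0<-\epsilon\}$ for all $A$ near $I$. Hence, for small $\zeta$,
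$$\log|\lambda\zeta^k|\le g_0(F(\zeta))+\epsilon\le k\log|\zeta|+\epsilon.\qquad\square$$

## 3. The leaves close up

**Proposition 5.** Under the hypothesis of Theorem 1(a), $g_x=\log\ell_x$.

*Proof.* Take $x=0$ and write $g=g_0$, $\theta=2\partial g$, and $\omega=2i\partial\bar\partial g$. Thus $d\theta=i\omega$. By hypothesis, $\ker\omega$ is a complex line transverse to $\ker\theta$. Let $Z$ be the $C^1$ vector field in this line with $\theta(Z)=1$.

By Cartan's formula, the flows of the real fields $Z$ and $iZ$ preserve $\theta$ and $\omega$. They therefore preserve both fields and commute. Since $g:D\setminus\{0\}\to(-\infty,0)$ is proper, we obtain a flow $\Psi_w(z)$, holomorphic in $w$ for $\operatorname{Re}w<-g(z)$, with
$$g(\Psi_wz)=g(z)+\operatorname{Re}w .$$
We shall prove that $\Psi_{2\pi i}$ is the identity, using the Riemannian metric $|\xi|_*^2=|\theta(\xi)|^2+\omega(\xi,i\xi)$.

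*Step 1: on $\{g<-1\}$ we have $|\xi|_*\le C|\xi|/|z|$.* We use the perturbation device of Bedford and Taylor [BT]. For small matrices $A$, the psh functions
$$g(z+Az)-C\|A\|,\qquad \tfrac12\big(g(z+Az)+g(z-Az)\big)-C\|A\|^2$$
are at most $-1$ on $\{g=-1\}$. By the maximum principle and (C), they are at most $g$ on $\{g<-1\}$.

Choose $A$ with $Az=t\xi$ and $\|A\|=|t\xi|/|z|$, and let $t\to0$. We get $|dg(\xi)|\le C|\xi|/|z|$ and $\operatorname{Hess}g(\xi,\xi)\le C|\xi|^2/|z|^2$. Applying these bounds to $\xi$ and $i\xi$ proves the claim.

*Step 2: if $g(z)=-s$ and $0\le w<s$, then*
$$|d\Psi_w(z)\xi|_*^2\le\frac{s}{s-w}\,|\xi|_*^2.\tag{1}$$
The map $d\Psi_w$ preserves the orthogonal splitting $\mathbb CZ\oplus\ker\theta$ and is isometric on the first summand. So assume $0\ne\xi\in\ker\theta$. The following matrix argument is familiar from adapted complex structures [LS].

Complete $a_1=\xi$ to a real symplectic basis $a_j,b_j$ of $(\ker\theta,\omega)$. The images $a_j(w),b_j(w)$ under $d\Psi_w$ form symplectic bases. They are holomorphic in $w$, being locally uniform limits of difference quotients.

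The Hermitian Gram matrix of the $a_j(w)$ is the real positive definite matrix $K_{jk}(w)=\omega(a_j(w),ia_k(w))$. Hence the $a_j(w)$ form a complex basis of $\ker\theta$, and $b_j(w)=\sum_kM_{kj}(w)a_k(w)$ with $M$ holomorphic. The symplectic relations give $K\operatorname{Im}M=I$.

Thus $K^{-1}$ is a positive harmonic matrix on $\{\operatorname{Re}w<s\}$. Harnack's inequality gives $K^{-1}(w)\ge\frac{s-w}{s}K^{-1}(0)$, and (1) follows.

*Step 3.* Let $F$ be an orbit, parametrized so that $g(F(w))=\operatorname{Re}w$. Then $|e^{-w}F(w)|$ is bounded above and below on $\{\operatorname{Re}w<0\}$. Cauchy's estimate for $e^{-w}F$ gives
$$|F(-s+2\pi i)-F(-s)|\le Ce^{-s}/s .$$
By Step 1, the segment between these points has $*$-length $O(1/s)$, and $g=-s+O(1/s)$ on it. By (1), its image under $\Psi_{s-1}$ has length $O(s^{-1/2})$. This image joins $F(-1)$ to $F(-1+2\pi i)$. Letting $s\to\infty$ shows that the two points coincide.

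Consequently $F(w)=f(e^w)$, where $f$ is bounded and holomorphic on $\Delta^*$. The extension of $f$ to $\Delta$ is calibrated, and these discs cover $D$. $\square$

## 4. Stationary discs and their second variation

A disc $f\in\mathcal O(\Delta,D)\cap C(\overline\Delta)$ is **stationary** if $f(\mathbb T)\subset\partial D$ and
$$h=\zeta\,p\,\partial\rho(f)$$
extends holomorphically from $\mathbb T$ to $\Delta$ for some continuous $p>0$.

By (F3), applied to $(f,h/\zeta)$, both $f$ and $h$ are $C^{2-}$ on $\overline\Delta$. On $\mathbb T$ the function $\zeta\,\partial\rho(f)\cdot f'$ is real, and it is positive by Hopf's lemma. So $h\cdot f'$ is a positive constant. We normalize
$$h\cdot f'=1,\qquad\text{that is,}\qquad 1/p=\zeta\,\partial\rho(f)\cdot f'.\tag{2}$$
We topologize stationary discs by the $C^{1/4}$ norm of $(f,h)$.

**Lemma 6.** Calibrated discs are stationary, and $\mathcal C_x$ is compact.

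*Proof.* For $f\in\mathcal C_x$, (F2) gives $|\rho(f(\zeta))|\le C(1-|\zeta|)$ and then $|f'(\zeta)|\le C(1-|\zeta|)^{-1/2}$. So $\mathcal C_x$ is bounded in $A^{1/2}$, and $f(\mathbb T)\subset\partial D$. Uniform limits of calibrated discs are calibrated.

No polynomial map $u=O(\zeta^2)$ satisfies $\operatorname{Re}(\partial\rho(f)\cdot u)<0$ on all of $\mathbb T$. Otherwise $f+tu+t^2\zeta f'(0)$ would map into $D$ for small $t>0$, contradicting Lemma 4. By Hahn–Banach, some probability measure on $\mathbb T$ annihilates $\zeta^k\rho_j(f)$ for all $k\ge2$ and all $j$. By the F. and M. Riesz theorem, it has a density $p\ge0$, and $h=\zeta p\,\partial\rho(f)\in H^1$.

Cover $\mathbb T$ by overlapping arcs of fixed small length, on each of which some $|\rho_j(f)|$ is bounded below by a fixed constant. On such an arc write $\arg(\zeta\rho_j(f))=\operatorname{Im}\chi$, with $\chi$ bounded in $A^{1/2}$. Then $h_je^{-\chi}\in H^1$ is nonnegative on the arc, so it continues across the arc by reflection. It follows that
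$$\|p\|_{C^{1/2}}\le C\textstyle\int p,\tag{3}$$
uniformly in $f$. It also follows that $p$ is locally a positive $C^{1/2}$ function times a nonnegative real-analytic function, which is not identically zero because $h\not\equiv0$.

Thus $p$ has finitely many zeros, each of even order. Dividing $p$ by $|\zeta-\zeta_0|^2$ at a zero $\zeta_0$ multiplies $h$ by $\zeta/((\zeta-\zeta_0)(1-\bar\zeta_0\zeta))$. The result is still in $H^1$, by Smirnov's theorem. After finitely many divisions $p>0$, so $f$ is stationary.

Finally, let $f_j\to f$ uniformly in $\mathcal C_x$, with $p_j,p$ normalized by (2). By (3), the sequence $p_j/\int p_j$ is precompact in $C^{1/4}$. Any limit $p^*$ gives a holomorphic $h^*$. The function $h^*\cdot f'=p^*/p$ is real on $\mathbb T$, hence constant, so $p^*=p/\int p$. Evaluating $h_j\cdot f_j'/\int p_j$ at $0$ gives $\int p_j\to\int p$. Therefore $(f_j,h_j)\to(f,h)$ in $C^{1/4}$. $\square$

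For a stationary disc $f$, evaluate $L$ and $S$ along $f$ and define
$$\mathcal N=\{u\in H^2(\mathbb C^n):h\cdot u=0\},\qquad \langle u,v\rangle=\int pL(u,v),\qquad \Gamma(u,v)=\int p\,\zeta^2S(u,v).$$
The norm $\|u\|=\langle u,u\rangle^{1/2}$ is equivalent to the $H^2$ norm. The map $u\mapsto u-(h\cdot u)f'$ projects $H^2$ onto $\mathcal N$, so Hölder continuous elements are dense in $\mathcal N$. Put
$$\gamma(f)=\sup\{|\Gamma(\zeta u,u)|:u\in\mathcal N,\ \|u\|\le1\}.$$
Call $f$ **stable** if $\gamma(f)<1$. We record three properties.

- Polarization gives $|\Gamma(\zeta u,v)|\le\gamma(f)\|u\|\|v\|$.
- The supremum is attained. Indeed, $\Gamma$ is compact: approximating its continuous symbol by trigonometric polynomials gives forms of finite rank.
- Stability is an open condition. The projection above moves a unit vector of the space $\mathcal N$ of a nearby disc by a uniformly small amount, and the symbols vary continuously.

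**Lemma 7.** If $f\in\mathcal C_x$, then $\gamma(f)\le1$.

*Proof.* Let $u\in\mathcal N$ be Hölder continuous. Choose $q$ in the disc algebra with
$$2\operatorname{Re}q=-p\big(L(u,u)+\operatorname{Re}\zeta^3S(u,u)\big)\quad\text{on }\mathbb T.$$
Fix $\epsilon>0$. Writing $\zeta=\eta^2$, consider the cuspidal discs
$$F_t(\eta)=f(\zeta)+t\eta^3u(\zeta)+t^2\zeta\,(q(\zeta)-\epsilon)f'(\zeta).$$
Taylor's formula and (2) give $\rho(F_t)=-2\epsilon t^2/p+o(t^2)$ uniformly on $\mathbb T$. By the maximum principle, $F_t$ maps into $D$ for small real $t$. Moreover,
$$F_t(\eta)=x+\big(1+t^2(q(0)-\epsilon)\big)\eta^2f'(0)+O(\eta^3).$$
Lemma 4 gives $\operatorname{Re}q(0)\le\epsilon$. Hence $\|u\|^2+\operatorname{Re}\Gamma(\zeta u,u)\ge0$. Multiply $u$ by unimodular constants and use density. $\square$

**Lemma 8.** If $g_x=\log\ell_x$ and (i) or (ii) holds, then every $f\in\mathcal C_x$ is stable.

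*Proof.* Suppose $\gamma(f)=1$. Choose $0\ne u_0\in\mathcal N$ with $\Gamma(\zeta u_0,u_0)=-\|u_0\|^2$. Equality in the Cauchy–Schwarz inequality gives
$$\Gamma(\zeta v,u_0)=-\langle v,u_0\rangle\qquad(v\in\mathcal N).\tag{4}$$

We may assume $u_0(0)\ne0$. To see this, write $u_0=\zeta^ku_1$ with $u_1(0)\ne0$, and put $u_2=\zeta^{2k}u_1$. Then $\Gamma(\zeta u_1,u_2)=-\|u_1\|\|u_2\|$. Equality in Cauchy–Schwarz gives $\Gamma(\zeta v,u_1)=-\langle v,u_2\rangle$ and $\Gamma(\zeta v,u_2)=-\langle v,u_1\rangle$. So $u_1+u_2$ satisfies (4), and it does not vanish at $0$.

Taking $v=\zeta^ju_0$, $j\ge0$, in (4) shows that
$$p\big(L(u_0,u_0)+\zeta^3S(u_0,u_0)\big)=\zeta\sigma\quad\text{for some }\sigma\in H^1.\tag{5}$$

Define a point $a$, an evaluation map $\Lambda$ and an open set $\Omega$ as follows.

- In case (i), choose $|a|=t$ with $u_0(a)\ne0$. Put $\Lambda F=(F(a)-x)/a$ and $\Omega=\{\xi:\ell_x(x+a\xi)<t\}$.
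- In case (ii), put $a=0$, $\Lambda F=F'(0)$ and $\Omega=I_x$.

In both cases $\Lambda F\in\overline\Omega$ for every disc $F$ in $D$ with $F(0)=x$, and $\Lambda f\in\partial\Omega$. Let $\psi$ be a $C^2$ defining function of $\Omega$.

For Hölder continuous $u\in\mathcal N$, put $E(u)=p\big(L(u,u)+\operatorname{Re}\zeta^2S(u,u)\big)$. Choose $q$ in the disc algebra with $2\operatorname{Re}q=-E(u)$ on $\mathbb T$ and $q(a)$ real. As in Lemma 7, the disc $f+s\zeta u+s^2\zeta(q-\epsilon)f'$ maps into $D$ for small real $s$. Hence
$$\psi\big(\Lambda f+su(a)+s^2(q(a)-\epsilon)f'(a)\big)\le0 .$$
The first-order term vanishes, for both $u$ and $iu$. So $u(a)$ is a complex tangent vector to $\partial\Omega$. Letting $\epsilon\to0$ in the second-order term gives
$$\sum\psi_{j\bar k}u_j(a)\overline{u_k(a)}+\operatorname{Re}\sum\psi_{jk}u_j(a)u_k(a)\le C_0\,P[E(u)](a).\tag{6}$$
Here $P$ is the Poisson integral, and $C_0=\operatorname{Re}(\partial\psi\cdot f'(a))$ does not depend on $u$. By density, both conclusions hold for all $u\in\mathcal N$.

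Take $u=(c\zeta+\bar c)u_0$. On $\mathbb T$ we have $(c\zeta+\bar c)^2=\zeta|c\zeta+\bar c|^2$. So (5) gives $E(u)=\operatorname{Re}\big((c\zeta+\bar c)^2\sigma\big)$. With $\lambda=ca+\bar c$, this yields
$$u(a)=\lambda u_0(a),\qquad P[E(u)](a)=\operatorname{Re}(\lambda^2\sigma(a)).$$
Since $|a|<1$, every $\lambda\in\mathbb C$ occurs. Add (6) for $\lambda=1$ and $\lambda=i$. The Levi form of $\psi$ is then nonpositive on the nonzero complex tangent vector $u_0(a)$. This contradicts strong pseudoconvexity. $\square$

## 5. Deforming stable discs

A **Jacobi field** along a stationary disc is a pair $(u,w)$ of Hölder continuous holomorphic maps solving the linearized equations. That is, for some real function $\dot p$ and all $\xi\in\mathbb C^n$,
$$\operatorname{Re}(\partial\rho\cdot u)=0,\qquad w\cdot\xi=\zeta\big(\dot p\,\partial\rho\cdot\xi+pS(u,\xi)+pL(\xi,u)\big)\quad\text{on }\mathbb T.\tag{7}$$
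The first equation says that $h\cdot u/\zeta$ is imaginary on $\mathbb T$. Therefore
$$h\cdot u/\zeta=c/\zeta+ib-\bar c\zeta,\qquad c=h(0)\cdot u(0),\quad b\in\mathbb R.\tag{8}$$

**Lemma 9.** Let $(u,w)$ be a Jacobi field along a stable disc. If $u=\zeta(\zeta-a)u_0$ with $|a|\le1$ and $u_0\in\mathcal N$, then $u=0$.

*Proof.* The function $\zeta\,(w\cdot u_0)/(1-\bar a\zeta)$ is in the Smirnov class and vanishes at $0$. By (7), its boundary values are
$$p\big(\zeta^3b_aS(u_0,u_0)+L(u_0,u_0)\big)\in L^1 .$$
So it belongs to $H^1$ and has mean zero. Thus $\|u_0\|^2=|\Gamma(\zeta b_au_0,u_0)|\le\gamma(f)\|u_0\|^2$. $\square$

Let $\mathcal M$ be the space of all stable discs, and let $\mathcal M_y$ consist of those with $f(0)=y$. The circle acts on these spaces by rotating $\zeta$.

**Lemma 10.** The map
$$\pi:\mathcal M\to D\times S^{2n-1},\qquad \pi(f)=\big(f(0),f'(0)/|f'(0)|\big),$$
is a local homeomorphism. In the resulting charts, $f(\zeta)$ and $h(\zeta)$ are jointly $C^{(r-1)-}$ on $\mathcal M\times\overline\Delta$.

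*Proof.* Fix $0<\epsilon<1$. On an open subset of $A^\epsilon(\mathbb C^{2n})\times C^\epsilon(\mathbb T,\mathbb R)$, consider
$$\mathcal F(f,h,p)=\big(\rho(f),\ h-\zeta p\,\partial\rho(f)\big)\in C^\epsilon(\mathbb T,\mathbb R\times\mathbb C^n).$$
This map is $C^1$, because $\partial\rho$ is $C^2$.

*The index.* At a stationary disc, eliminating $\dot p$ reduces $D\mathcal F$ to the operator of (F4), with $m=2n$ and $R(\zeta)=\operatorname{diag}(I,\zeta I)\,T_{(f,h/\zeta)}\Sigma$. The form $\operatorname{Re}(\xi\cdot dz)$ vanishes on $\Sigma$, so $\sum dz_j\wedge d\xi_j$ is imaginary on $T\Sigma$. Taking its $n$th power shows that determinants of real bases of $T\Sigma$ lie in $i^n\mathbb R$. Hence $\mu=2n$, and $D\mathcal F$ has index $4n$. The augmented map
$$\mathcal G=\big(\mathcal F,\ \pi(f),\ \operatorname{Re}(h(0)\cdot f'(0))\big)$$
adds $4n$ real conditions, so $D\mathcal G$ has index zero.

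*Injectivity.* Let $f$ be stable and let $(u,w,\dot p)\in\ker D\mathcal G$. Then $u(0)=0$ and $u'(0)\in\mathbb Rf'(0)$. By (8), $h\cdot u/\zeta$ is an imaginary constant. Its value $h(0)\cdot u'(0)$ is real, so it vanishes. Thus $u\in\zeta^2\mathcal N$, and $u=0$ by Lemma 9. Now $w\cdot f'=\dot p/p$ is real on $\mathbb T$, hence constant. The last component of $\mathcal G$ makes this constant zero. So $\dot p=0$ and $w=0$.

The inverse function theorem and openness of stability give the first assertion. They also give $C^1$ dependence of $(f,h,p)\in C^\epsilon$ on the parameter $t=\pi(f)$. By local uniqueness, the families obtained for different $\epsilon$ agree.

*Regularity.* The rotation action is analytic in these charts, since it covers $(y,v)\mapsto(y,e^{i\theta}v)$. The value of $(f,h/\zeta)$ at $e^{i\theta}$ equals the value at $1$ for the rotated disc. Hence $C^s$ dependence on $t$ with values in $C^\epsilon$ implies joint $C^s$ regularity on $\mathcal M\times\mathbb T$.

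Suppose joint $C^s$ regularity is known, with $s\ge1$, and put $s_1=\min(s,r-2)$. The coefficients of $D\mathcal G$ involve at most two derivatives of $\rho$, so they are jointly $C^{s_1}$. As maps from $t$ into $C^\epsilon(\mathbb T)$, they are therefore $C^{s'}$ for all $s'<s_1-\epsilon$. The same holds for $(D\mathcal G)^{-1}$, and hence for $\partial_t(f,h,p)$.

Since $\epsilon$ is arbitrary, we obtain joint $C^{(s_1+1)-}$ regularity. Iteration gives $C^{(r-1)-}$ on $\mathcal M\times\mathbb T$. It extends to $\mathcal M\times\overline\Delta$ by applying, to each derivative, the maximum principle for differences in $t$ and the Hardy–Littlewood theorem for differences in $\zeta$.

If $r=\omega$, then $\mathcal G$ is analytic. We get analyticity on $\mathcal M\times\Delta$ and, by rotation, on $\mathcal M\times\mathbb T$. Complexifying $\theta$ gives analyticity across $\mathbb T$. $\square$

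The tangent vectors of $\mathcal M$ are thus Jacobi fields of class $C^\epsilon$ for every $\epsilon<1$. Each is determined by its component $u$. Rotation gives the field $(i\zeta f',\,i\zeta h'-ih)$.

Let $X=(\mathcal M\times\overline\Delta)/S^1$, where $(f,\zeta)$ is identified with $(f(e^{i\theta}\cdot),e^{-i\theta}\zeta)$. It has real dimension $4n$. Define
$$\Phi[f,\zeta]=(z,y)=(f(\zeta),f(0)).$$

**Lemma 11.** Where $\zeta\ne0$, the map $\Phi$ is a local diffeomorphism into $\overline D\times D$. Near $\zeta=0$, it lifts to a local diffeomorphism into the blow-up of the diagonal. Each local branch $G=\log|\zeta|\circ\Phi^{-1}$ has the following properties.

1. $G$ is $C^{r-}$ where $\zeta\neq0$. Near $\zeta=0$, the function $G-\log|z-y|$ is $C^{r-}$ on the blow-up.
2. For fixed $y$, the Levi form of $G$ is semipositive, with kernel exactly $\mathbb Cf'$. Its extension to the blow-up is positive on the exceptional divisor.
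3. Fix $y$. Suppose $\varphi$ is holomorphic on a connected open set $V\subset\Delta^*$ and $G(\varphi(\zeta),y)=\log|\zeta|$. Then $\Phi^{-1}(\varphi(\zeta),y)=[f,\zeta]$ for one fixed $f\in\mathcal M_y$.

*Proof.* Let $a\ne0$. A vector in $\ker d\Phi$ at $[f,a]$ satisfies $u(0)=0$ and $u(a)+\dot a f'(a)=0$. By (8), after subtracting a rotation we may assume $h\cdot u=0$. Then $\dot a=0$ and $u(a)=0$. The quotient $u/(\zeta(\zeta-a))$ is in $H^2$, also when $|a|=1$, because $u\in C^{3/4}$. Lemma 9 gives $u=0$. Since $\Phi$ sends boundary to boundary, it is a local diffeomorphism of manifolds with boundary.

Near $\zeta=0$, write $f=y+\zeta\hat f$ and assume, say, $\hat f_1(0)\ne0$. Use blow-up coordinates $z=y+\eta e$ with $e_1=1$. The lift is $\eta=\zeta\hat f_1$, $e=\hat f/\hat f_1$. It is a local diffeomorphism at $\zeta=0$ because $\pi$ provides charts.

*Property 1.* Pair $\dot z=u(\zeta)+f'(\zeta)\dot\zeta$ with $h/\zeta$ and use (2) and (8). This gives
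$$dG=\operatorname{Re}\Big[\frac{h(\zeta)}{\zeta}\cdot dz-\Big(\frac1\zeta-\bar\zeta\Big)h(0)\cdot dy\Big].\tag{9}$$
The coefficients are $C^{(r-1)-}$, so $G$ is $C^{r-}$.

In blow-up coordinates, $G-\log|\eta|=-\log|\hat f_1|$ is $C^1$, and (9) becomes
$$d(G-\log|\eta|)=\operatorname{Re}\Big[\frac{h\cdot\hat f-1}{\zeta\hat f_1}\,d\eta+\hat f_1\,h\cdot de+\Big(\frac{h-h(0)}\zeta+\bar\zeta h(0)\Big)\cdot dy\Big].$$
Both numerators are holomorphic in $\zeta$ and vanish at $0$. By Cauchy's formula, division by $\zeta$ loses no regularity. So these coefficients are also $C^{(r-1)-}$.

*Property 2.* Fix $y$, and let $\mathcal L$ be the Levi form of $G$. By (9), $2\partial G(f)=h/\zeta$. Differentiating in $\bar\zeta$ gives $\mathcal L(\cdot,f')=0$.

Let $\mathcal J$ be the space of tangent vectors to $\mathcal M_y$ with $h\cdot u=0$. It has real dimension $2n-2$. By Lemma 9, evaluation maps $\mathcal J$ isomorphically onto $\ker h(\zeta)$ for $0<|\zeta|\le1$. Differentiating $2\partial G(f)=h/\zeta$ along $(u,w),(\tilde u,\tilde w)\in\mathcal J$ gives
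$$(u\cdot\tilde w-\tilde u\cdot w)/\zeta=4i\operatorname{Im}\mathcal L(u,\tilde u).$$
The left side is holomorphic and the right side is imaginary. Both are therefore constant in $\zeta$.

At $|\zeta|=1$, the function $G$ is a local defining function of $D$, so $\mathcal L$ is positive on $\ker h$. The constant form on $\mathcal J$ is thus nondegenerate. By continuity, $\mathcal L$ is positive on $\ker h(\zeta)$ for all $\zeta\ne0$. At $\zeta=0$, the lifted fields of $\mathcal J$ span the tangent space of the divisor, and the same argument applies there.

*Property 3.* Since $G(\varphi,y)$ is harmonic, $\varphi'$ lies in $\ker\mathcal L$. So the lift of $\varphi$ is tangent to the discs and has the form $[f,\chi(\zeta)]$ with $f$ fixed. The function $\chi$ is holomorphic and $|\chi(\zeta)|=|\zeta|$. It is therefore a rotation, which we absorb in $f$. $\square$

## 6. Proof of Theorem 1

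**Proposition 12.** Suppose $g_x=\log\ell_x$ and $\mathcal C_x\subset\mathcal M$. Then all $y$ in a ball $B$ about $x$ are centres and satisfy (ii). The regularity assertions of Theorem 1(b) hold over $B$. For $y\in B$, the map $f\mapsto f'(0)$ is a diffeomorphism from $\mathcal C_y\subset\mathcal M_y$ onto $\partial I_y$.

*Proof. Step 1: $\mathcal C_x$ is open in $\mathcal M_x$.* Let $\Phi_x[f,\zeta]=f(\zeta)$ on $(\mathcal M_x\times\Delta^*)/S^1$. This is a local diffeomorphism. By Lemma 6, the subset $K=(\mathcal C_x\times\Delta^*)/S^1$ is closed, and $\Phi_x:K\to D\setminus\{x\}$ is proper. By hypothesis it is onto.

Fix $f\in\mathcal C_x$. We claim that, for some $a\in\Delta^*$, the only point of $K$ above $f(a)$ is $[f,a]$.

Suppose not. Cover $K$ by countably many open sets on which $\Phi_x$ is injective. Using closed discs in $\Delta^*$ with rational centres and radii, we obtain countably many local lifts $\sigma_j$ of $f$ such that $\sigma_j(\zeta)\ne[f,\zeta]$ everywhere and the closed sets $\sigma_j^{-1}(K)$ cover $\Delta^*$.

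By Baire's theorem, some $\sigma_j$ maps an open disc into $K$. On that disc, the corresponding branch satisfies $G\circ f=g_x\circ f=\log|\zeta|$. Lemma 11(3) and the identity theorem give $\sigma_j(\zeta)=[f,\zeta]$. This contradiction proves the claim.

By properness and surjectivity, every point near $f(a)$ has a preimage in $K$ near $[f,a]$. By local injectivity, $K$ contains a neighbourhood of $[f,a]$. This proves openness.

*Step 2: the global family.* The map $\pi:\mathcal C_x\to\{x\}\times S^{2n-1}$ is now a local homeomorphism from a compact space, hence a covering. Since the sphere is simply connected, there is a section $v\mapsto f_{x,v}$. By compactness, it extends to a section $(y,v)\mapsto f_{y,v}$ of $\pi$ over $B\times S^{2n-1}$, for a small ball $B$. Uniqueness of path lifting makes this section equivariant under rotations.

The quotient $(f_{y,v}-y)/\zeta$ has no zero on $\overline\Delta$ when $y=x$. After shrinking $B$, the same holds for all $y\in B$. So $\Phi$, restricted to this family, is a proper local diffeomorphism onto the blow-up of $\overline D\times B$ along the diagonal. Each point of the exceptional divisor has exactly one preimage. Hence this map is a diffeomorphism.

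Thus $G$ is globally defined. By Lemma 11, $G(\cdot,y)$ is negative and psh on $D$, with a logarithmic pole at $y$. Therefore
$$G(\cdot,y)\le g_y\le\log\ell_y\le G(\cdot,y),$$
where the last inequality uses the discs $f_{y,v}$. These discs are thus calibrated. By Lemma 11(3), there are no others.

Lemma 11 now gives the regularity of $g$ and the strict plurisubharmonicity of $e^{2g_y}$. By Lemma 4,
$$\log\kappa(y,e)=(G-\log|\eta|)\big|_{\eta=0}.$$
So $\kappa$ is $C^{r-}$, and $f\mapsto f'(0)$ parametrizes $\partial I_y$. By Lemma 11(2), $I_y$ is strongly pseudoconvex. $\square$

*Proof of Theorem 1.* A centre satisfies (iii) by definition. Condition (iii) implies (i): by Hopf's lemma $g_x$ is a $C^2$ defining function, so its level sets near $\partial D$ are strongly pseudoconvex.

If $g_x=\log\ell_x$ and (i) or (ii) holds, then Lemma 8 and Proposition 12 apply. This proves (b) and (c).

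Under the hypothesis of (a), Proposition 5 gives $g_x=\log\ell_x$. Its proof also shows $dg_x\ne0$ off $x$, so (i) holds. This proves (a).

Finally, let $y\in D\cap\partial\mathcal U$. By continuity, $g_y=\log\ell_y$. Since $\mathcal U$ is open, $y\notin\mathcal U$. So (c) shows that (i)–(iii) fail. The rest of (d) follows because $D$ is connected. $\square$

## 7. Proof of Theorem 2

**Lemma 13.** Let $f\in\mathcal C_x$ and $y=f(a)$ with $a\in\Delta^*$. If $g(x,y)=g(y,x)$, then
$$|\Gamma(b_au,u)|\le\|u\|^2\qquad(u\in\mathcal N).$$

*Proof.* The subharmonic function $g_y\circ f-\log|b_a|$ is nonpositive and vanishes at $0$. It therefore vanishes identically. So $\tilde f=f\circ\varphi$, where $\varphi=b_a^{-1}$, is calibrated at $y$.

On $\mathbb T$ we have $\zeta\varphi'=|\varphi'|\varphi$. Hence (2) gives $\tilde p=(p\circ\varphi)/|\varphi'|$. Put $\tilde u=\varphi'\,(u\circ\varphi)$, which belongs to the space $\mathcal N$ of $\tilde f$. A change of variables gives
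$$\|\tilde u\|=\|u\|,\qquad \tilde\Gamma(\zeta\tilde u,\tilde u)=\Gamma(b_au,u).$$
Apply Lemma 7 to $\tilde f$. $\square$

*Proof of (a).* Let $f\in\mathcal C_x$, and let $a\to1$ in Lemma 13. Since $b_a\to-1$ boundedly almost everywhere on $\mathbb T$, we get
$$|\Gamma(u,u)|\le\|u\|^2\qquad(u\in\mathcal N).\tag{10}$$

By Proposition 12, the tangent vectors to $\partial I_x$ at $f'(0)$ are the vectors $u'(0)$, with $(u,w)$ tangent to $\mathcal M_x$. By (8) and (2), the covector $\xi\mapsto\operatorname{Re}(h(0)\cdot\xi)$ is an outward conormal. So the second fundamental form is a positive multiple of $\operatorname{Re}(w(0)\cdot u'(0))$.

Using (8), write
$$(u,w)=(\zeta u_1,w_1)+b\,(i\zeta f',\,i\zeta h'-ih),\qquad u_1\in\mathcal N,\quad b\in\mathbb R.$$
Differentiating (2) gives $w_1(0)\cdot f'(0)=-h(0)\cdot u_1(0)=0$. By (7) and (10),
$$\operatorname{Re}\big(w(0)\cdot u'(0)\big)=b^2+\operatorname{Re}\int w_1\cdot u_1=b^2+\|u_1\|^2+\operatorname{Re}\Gamma(u_1,u_1)\ge0 .$$
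Hence $I_x$ is convex.

If $\mathcal U=D$, then $g=\log\ell$ is symmetric, so all indicatrices are convex. Let $z=f(a)$ with $f\in\mathcal C_x$ and $a\ne0$, and take $\tilde f\in\mathcal C_z$ as in Lemma 13. Convexity and circularity of $I_z$ give $|\tilde h(0)\cdot\xi|\le\kappa(z,\xi)$. Since $\tilde h=(h\circ\varphi)/\varphi'$, formula (9) yields
$$\big|d(\tanh^{-1}\ell_x)(\xi)\big|\le\frac{|h(a)\cdot\xi|}{1-|a|^2}\le\kappa(z,\xi).$$
Integrating along curves shows that $\tanh^{-1}\ell$ is at most the Kobayashi distance. The reverse inequality always holds.

*Proof of (b) and (c).* For a pseudoconvex complete circular domain, the functions $e^{g_0}$, $\ell_0$ and $\kappa(0,\cdot)$ all equal the Minkowski function [JP]. So $I_0=D$, and $0\in\mathcal U$ by Theorem 1(c).

The inequality in (b) does not depend on the defining function, so we may take $\rho$ invariant under rotations. The disc $f(\zeta)=\zeta v$ is calibrated. Along it, $p$, $h$, $L$ and $\zeta^2S$ are constant. Apply Lemma 13 to the constant map $u=\xi$, and use $\int b_a=-a$. This proves (b).

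Part (c) follows from (a) and Theorem 1(d). $\square$

## 8. Proof of Theorem 3

Put $Q(z)=(z,Nz_1\cdots z_n)$ and $\rho=|Q|^2-1$. The domain $D_N=\{\rho<0\}$ is complete circular and strongly pseudoconvex, with analytic boundary. So $0\in\mathcal U$.

Suppose $y=av\in\mathcal U$, where $v\in\partial D_N$ and $\delta\le a<1$. For large $N$ we shall find a point at which $g_y<\log\ell_y$. All constants below depend only on $n$ and $\delta$.

*Step 1: some coordinate of $y$ is bounded below.* Let $s=|v|^2$ and $w=1-s=N^2|v_1\cdots v_n|^2$. Suppose $s<1/2$. Put
$$t_1=w+|v_2|^2,\qquad t_2=-(w+|v_1|^2),\qquad \xi=(t_1v_1,t_2v_2,0,\dots,0).$$
Then $\partial\rho(v)\cdot\xi=0$, and
$$L(\xi,\xi)=|\xi|^2+w(t_1+t_2)^2\le2s,\qquad |S(\xi,\xi)|=2w|t_1t_2|\ge\tfrac14 .$$
Theorem 2(b) gives $s\ge\delta/8$. This bound also holds if $s\ge1/2$. After permuting coordinates, we may therefore assume $|y_1|\ge c_0>0$.

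Put $e=(0,1,\dots,1)/\sqrt{n-1}$. Note that $\lambda e\in D_N$ for $|\lambda|<1$.

*Step 2: an upper bound for $g_y(e/2)$.* Let $b=(1+a)/2$, and let $B$ be the planar disc with diameter $[-b/3,b]$. On $B$ we have
$$|b-\zeta|^2<2(b^2-|\zeta|^2)\le4(1-|\zeta|),\qquad b-a\le1-|\zeta| .$$
Hence $|\zeta-a|^2\le10(1-|\zeta|)$ there.

For $|\lambda|\le N^{-2}$, put $F(\zeta)=\zeta v+\lambda(1-\zeta/a)^2e$. The map $Q$ is $CN$-Lipschitz on $\{|z|\le2\}$, and $|Q(\zeta v)|\le|\zeta|$. So, for large $N$,
$$|Q(F(\zeta))|\le|\zeta|+CN^{-1}(1-|\zeta|)<1\qquad(\zeta\in B).$$
We have $F(a)=y$ and $F(0)=\lambda e$.

The affine map of $B$ onto $\Delta$ sends $0$ to $-1/2$, and sends $a$ to a point $a'>-1/2$ with $1-a'\ge\frac34(1-a)$. The pseudohyperbolic distance of these two points is at most $1-(1-a)/4$. Hence $g_y(\lambda e)\le-(1-a)/4$ for $|\lambda|\le N^{-2}$. The maximum principle on $N^{-2}<|\lambda|<1$ gives
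$$g_y(e/2)\le-c\,\frac{1-a}{\log N}.\tag{11}$$

*Step 3: a lower bound for $\ell_y(e/2)$.* Let $f\in\mathcal O(\Delta,D_N)$ satisfy $f(0)=y$ and $f(t)=e/2$, with $0<t<1$. We use its boundary values. Apply the submean inequality to all components of $Q\circ f$ except the first. This gives
$$\int|f_1|^2-|y_1|^2\le1-|Q(y)|^2\le1-a^{2n}\le2n(1-a).$$
Let $\phi(s)=s-1-\log s\ge0$. By Jensen's inequality,
$$\int\phi\big(|f_1/y_1|^2\big)\le C(1-a).$$
On the set $A=\{|f_1|\le N^{-1/2}\}\subset\mathbb T$, the integrand is at least $\frac12\log N$ for large $N$. So the normalized length $\alpha$ of $A$ satisfies
$$\alpha\le C(1-a)/\log N .$$

The function $f_2\cdots f_n$ is bounded by $1$ on $\mathbb T$, and by $N^{-1/2}$ off $A$. Its value at $t$ is a positive constant depending only on $n$. By the Poisson–Jensen inequality, the harmonic measure $\beta$ of $\mathbb T\setminus A$ at $t$ satisfies
$$\beta\le C/\log N .$$

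Among sets of length $\alpha$, the arc centred at $1$ has the largest harmonic measure at $t$. Therefore
$$1-\beta\le\frac2\pi\arctan\Big(\frac{1+t}{1-t}\tan\frac{\pi\alpha}2\Big).$$
For large $N$, this gives
$$\frac{1-t}{1+t}\le\tan\frac{\pi\alpha}2\,\tan\frac{\pi\beta}2\le C\,\frac{1-a}{(\log N)^2}.$$
Hence $\log\ell_y(e/2)\ge-C(1-a)/(\log N)^2$.

Comparing with (11), we get $g_y(e/2)<\log\ell_y(e/2)$ once $N\ge N(n,\delta)$. This contradicts $y\in\mathcal U$. $\square$

## References

- [BD] E. Bedford, J.-P. Demailly, *Two counterexamples concerning the pluri-complex Green function in $\mathbb C^n$*, Indiana Univ. Math. J. 37 (1988).
- [BT] E. Bedford, B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976).
- [Bł] Z. Błocki, *The $C^{1,1}$ regularity of the pluricomplex Green function*, Michigan Math. J. 47 (2000).
- [C] E. M. Chirka, *Regularity of the boundaries of analytic sets*, Mat. Sb. 117 (1982).
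- [De] J.-P. Demailly, *Mesures de Monge–Ampère et mesures pluriharmoniques*, Math. Z. 194 (1987).
- [Gl] J. Globevnik, *Perturbation by analytic discs along maximal real submanifolds of $\mathbb C^N$*, Math. Z. 217 (1994).
- [Gu] B. Guan, *The Dirichlet problem for complex Monge–Ampère equations and regularity of the pluri-complex Green function*, Comm. Anal. Geom. 6 (1998); correction, 8 (2000).
- [JP] M. Jarnicki, P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, 2nd ed., de Gruyter, 2013.
- [L1] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981).
- [L2] L. Lempert, *Intrinsic distances and holomorphic retracts*, in Complex Analysis and Applications '81, Sofia, 1984.
- [LS] L. Lempert, R. Szőke, *Global solutions of the homogeneous complex Monge–Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. 290 (1991).
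- [P1] M.-Y. Pang, *Smoothness of the Kobayashi metric of non-convex domains*, Internat. J. Math. 4 (1993).
- [P2] M.-Y. Pang, *On infinitesimal behavior of the Kobayashi distance*, Pacific J. Math. 162 (1994).
- [PS1] G. Patrizio, A. Spiro, *Propagation of regularity for Monge–Ampère exhaustions and Kobayashi metrics*, arXiv:1707.09041.
- [PS2] G. Patrizio, A. Spiro, *Regularity of Kobayashi metric*, arXiv:1710.09885.
- [V] N. P. Vekua, *Systems of Singular Integral Equations*, Noordhoff, 1967.
- [W] S. M. Webster, *On the reflection principle in several complex variables*, Proc. Amer. Math. Soc. 71 (1978).
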